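\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem*{ques*}{Question}
\numberwithin{equation}{thm}

\def\m{\mathfrak{m}}
\def\Coker{\operatorname{Coker}}
\def\curv{\operatorname{curv}}
\def\Ext{\operatorname{Ext}}
\def\Ho{\operatorname{H}}
\def\Hom{\operatorname{Hom}}
\def\RHom{\operatorname{\mathbf{R}Hom}}
\def\rank{\operatorname{rank}}
\def\Tor{\operatorname{Tor}}
\def\lten{\otimes^{\mathbf{L}}}

\begin{document}
\title[Totally reflexive modules and Hilbert series]{Totally reflexive modules and Hilbert series of Koszul algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

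\begin{abstract}
Let $R$ be the local ring of a commutative Koszul algebra with $h$-polynomial $h$. We prove that the curvature $\kappa$ of every finitely generated $R$-module of infinite projective dimension satisfies $h(-1/\kappa)=0$. If the module is totally reflexive, then $h(-\kappa)=0$ as well, so that $\kappa$ is an algebraic unit. This extends Yoshino's factorization of the Hilbert series, known for rings with radical cube zero, to Koszul algebras of arbitrary Loewy length and dimension. We also show that Tor-independent modules contribute separate linear factors to $h$. These results give numerical criteria for G-regularity and for the conjectures of Auslander--Reiten and Tachikawa, which we apply to high Veronese subrings of arbitrary standard graded algebras. All proofs rest on a lower bound for the homology of a finite minimal free complex.
\end{abstract}

\maketitle

\section{Introduction}

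Totally reflexive modules, that is, the modules of G-dimension zero of Auslander and Bridger \cite{ABr}, abound over a singular Gorenstein local ring. Over other local rings they are hard to find, and it is just as hard to prove that only the free ones exist. A ring with the latter property is called G-regular \cite{T}. The basic numerical obstruction to the existence of non-free totally reflexive modules is part of \cite[Theorem 3.1]{Y}.

\begin{thm*}[Yoshino]
Let $(R,\m,k)$ be an equicharacteristic non-Gorenstein local ring of type $r$ with $\m^3=0\ne\m^2$. If $R$ is not G-regular, then $R$ is a Koszul algebra with Hilbert series $(1+z)(1+rz)$.
\end{thm*}

Christensen and Veliche \cite{CV} extended this to acyclic complexes over rings with $\m^3=0$. Gerko \cite{Ger}, and then Gheibi and Takahashi \cite{GT}, moved the smallness assumption from the ring to the module. For instance, if a non-Gorenstein Artinian local ring of type $r$ has a totally reflexive module $M\ne0$ with $\m^2M=0$, then \cite[Theorem 1.1]{GT} gives
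$$
P^R_k(t)=\frac{P^R_M(t)}{\beta_0^R(M)\,(1-rt)}.
$$
In all of these results some module is annihilated by $\m^2$, which makes it possible to compute the ranks of differentials. One would like to know what remains when nothing is small.

\begin{ques*}
What does the existence of an arbitrary non-free totally reflexive module force on the Poincar\'e series of the residue field?
\end{ques*}

We answer this question for Koszul algebras. For the rest of the introduction, $A$ is a commutative Koszul algebra over a field $k$, with Hilbert series $H_A(z)=h(z)/(1-z)^d$ where $d=\dim A$. The ring $R$ is the localization or the completion of $A$ at its irrelevant maximal ideal, so that
$$
P^R_k(t)=\frac{(1+t)^d}{h(-t)}.
$$
All $R$-modules are finitely generated, and \emph{they need not be graded}. The curvature of an $R$-module $M$ is $\curv_RM=\limsup_i\beta^R_i(M)^{1/i}$. Our main result is the following.

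\begin{thm}\label{main}
Let $M$ be an $R$-module of infinite projective dimension with $\Ext^i_R(M,R)=0$ for $i\gg0$, for example a non-free totally reflexive module. Put $\kappa=\curv_RM$.
\begin{enumerate}[\rm(1)]
\item
One has $h(-1/\kappa)=h(-\kappa)=0$. Thus $P^R_k(t)$ has poles at both $1/\kappa$ and $\kappa$, and $\kappa$ is an algebraic unit.
\item
Suppose that $R$ is not Gorenstein, and let $\lambda=\limsup_i\mu^i(R)^{1/i}$ be the growth rate of its Bass numbers. Then $h(z)$ is divisible in $\mathbb R[z]$ by
$$
\begin{cases}
(1+z)(1+\lambda z)&\text{if }\kappa=1,\\
(1+\kappa z)(1+\kappa^{-1}z)(1+\lambda z)&\text{if }\kappa>1.
\end{cases}
$$
\end{enumerate}
\end{thm}

When $\deg h=2$, assertion (2) is Yoshino's factorization. In both cases $h$ can be equal to the displayed product; see Example \ref{sharp}. The theorem also gives a test for G-regularity that only involves the Hilbert series. For example, a Koszul algebra is G-regular whenever $h$ is irreducible over $\mathbb Q$ and not palindromic; see Corollary \ref{greg}.

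Half of Theorem \ref{main}(1) holds for all modules. The possible values of the curvature are among the subjects of Avramov's problems on Betti sequences \cite[Section 4]{Av}; see \cite{K} for recent work on these problems. Over a Koszul algebra they all come from a single polynomial.

\begin{thm}\label{curv}
\begin{enumerate}[\rm(1)]
\item
Let $M$ be an $R$-module of infinite projective dimension, and put $\kappa=\curv_RM$. Then $h(-1/\kappa)=0$; in particular, $\kappa$ is an algebraic integer. If $m$ is the multiplicity of this root, then $\beta^R_i(M)=O(i^m\kappa^i)$.
\item
Let $M_1,\dots,M_r$ be $R$-modules of infinite projective dimension, with curvatures $\kappa_1,\dots,\kappa_r$. Suppose that the derived tensor product of each subfamily has bounded homology. Then
$$
(1+\kappa_1z)\cdots(1+\kappa_rz)\quad\text{divides}\quad h(z)\quad\text{in }\mathbb R[z].
$$
\end{enumerate}
\end{thm}

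The first assertion is immediate for a module with a linear resolution, since then $P^R_M(t)=H_M(-t)/H_A(-t)$. More generally, it follows from rationality of the Poincar\'e series for modules of finite linearity defect \cite{HI}. Rationality also underlies Sun's results over generalized Golod rings \cite{Sun}. This approach cannot work in general, because Roos \cite{Ro} found Koszul algebras over which the Poincar\'e series of modules have no common denominator. For rings or modules of very small Loewy length, restrictions of this kind go back to Lescot \cite{Le} and to Huneke, \c Sega and Vraciu \cite{HSV}. Another source of restrictions is the Hilbert series identity of Avramov, Buchweitz and Sally \cite{ABSa}; see \cite{Ly} for a recent use. It concerns graded modules, and it puts no condition on $h$ when $H_M/H_A$ is a Laurent polynomial, as happens for the direct sum of a graded module and its first syzygy.

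Our proofs use neither rationality nor a grading on $M$. They are based on an inequality for finite free complexes. We state it here in the Artinian case; the general form is Theorem \ref{ineq}.

\begin{thm}\label{art}
Suppose that $A$ is Artinian, and let $s=\deg h$. For every finite minimal complex $P$ of free $R$-modules and every real number $t>0$ one has
$$
\sum_i\ell_R(\Ho_i(P))\,t^i\ \ge\ \min\{1,t^{-s}\}\cdot|h(-t)|\cdot\sum_i(\rank P_i)\,t^i .
$$
In particular, the total length of $\Ho(P)$ is at least $|h(-1)|$ times the total rank of $P$.
\end{thm}

For a linear complex this is an Euler characteristic computation. The point is that it holds for all minimal complexes, with the same constant. The parameter $t$ plays the role that it has in the weighted $L^2$-cohomology of Coxeter groups \cite{DDJO}, and the infimum used in the proof is in the spirit of rank functions on derived categories \cite{CL}. No result from either theory is needed.

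As an application we treat high Veronese subrings. In the next statement nothing is assumed about the singularities or the depth of $S$.

\begin{thm}\label{ver}
Let $S$ be a standard graded $k$-algebra of dimension $e+1\ge2$, with Hilbert polynomial $c_ex^e+c_{e-1}x^{e-1}+\dots+c_0$. For all $v\gg0$, the local ring $R$ of the Veronese subring $S^{(v)}$ has the following properties.
\begin{enumerate}[\rm(1)]
\item
An $R$-module $M$ with $\Tor^R_i(M,M)=0$ for $i\gg0$ has finite projective dimension. If $D$ is a dualizing complex and $\Ext^i_R(D,R)=0$ for $i\gg0$, then $R$ is Gorenstein.
\item
Suppose that $c_{e-1}\ne0$. An $R$-module $M$ with $\Ext^i_R(M,R)=0$ for $i\gg0$ has finite projective dimension. In particular, $R$ is G-regular and satisfies the Auslander--Reiten conjecture.
\end{enumerate}
\end{thm}

For the coordinate ring of a smooth projective variety $X$ with hyperplane class $L$, the condition in (2) says that $K_X\cdot L^{\dim X-1}\ne0$.

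The results have definite limits. The conditions in Theorem \ref{main} are necessary but not sufficient, and they can fail over rings that are not Koszul; see Examples \ref{conv} and \ref{nonk}. We obtain the Auslander--Reiten and Tachikawa conjectures only under conditions on the roots of $h$, and not for all Koszul algebras.

Section 2 fixes notation. Theorem \ref{art} is proved in Section 3, Theorems \ref{main} and \ref{curv} in Section 4, and Theorem \ref{ver} in Section 5, where we also give examples.

\section{Preliminaries}

Throughout, $A=\bigoplus_{j\ge0}A_j$ is a commutative standard graded algebra over a field $k=A_0$, with irrelevant ideal $\m$, and $n=\dim_kA_1$. We denote by $R$ the localization or the completion of $A$ at $\m$. All modules are finitely generated. A graded $A$-module $N$ is identified with $R\otimes_AN$ when it occurs in $\Tor^R$ or $\Ext_R$.

The Hilbert series of $N$ is $H_N(z)=\sum_j(\dim_kN_j)z^j$. Since $(1-z)^nH_N(z)$ is a Laurent polynomial, $H_N(-t)$ is defined for all real $t>0$. We write $H_A(z)=h(z)/(1-z)^d$ with $d=\dim A$. Then $h\in\mathbb Z[z]$ and $h(0)=1$. The functions $H_A$ and $h$ have the same negative zeros, with the same multiplicities.

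For an $R$-module $M$, let $\beta^R_i(M)$ be its $i$th Betti number and $P^R_M(t)=\sum_i\beta^R_i(M)t^i$ its Poincar\'e series. If $M$ has infinite projective dimension, then $1\le\curv_RM<\infty$; see \cite[Section 4.2]{Av}. The Bass numbers of $R$ are $\mu^i(R)=\dim_k\Ext^i_R(k,R)$.

\begin{dfn}
An $R$-module $M$ is \emph{totally reflexive} if it is reflexive and $\Ext^i_R(M\oplus\Hom_R(M,R),R)=0$ for all $i>0$. The ring $R$ is \emph{G-regular} if it has no totally reflexive modules other than the free ones.
\end{dfn}

A module of finite projective dimension with $\Ext^{>0}_R(M,R)=0$ is free. Hence a non-free totally reflexive module has infinite projective dimension.

Complexes are indexed homologically. A \emph{free complex} is a complex $P$ of finitely generated free modules. It is \emph{finite} if it is bounded, and \emph{minimal} if $\partial(P)\subseteq\m P$. We write $P_{\le b}$, $P_{\ge a}$ and $P_{[a,b]}$ for the hard truncations. The first is a subcomplex of $P$ and the second is a quotient complex. Tensor products are taken over $R$ or over $A$, as the context requires.

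\begin{dfn}
A complex $Y$ of graded $A$-modules is \emph{linear} if each $Y_i$ is a finite direct sum of copies of $A(-i)$. The algebra $A$ is \emph{Koszul} if the minimal graded free resolution of $k$ is linear.
\end{dfn}

The tensor product of two finite linear complexes is linear. We refer to \cite{Fr} for Koszul algebras. \emph{From now on $A$ is assumed to be Koszul}, except in Example \ref{nonk}.

\begin{dfn}
Let $t>0$ be a real number. For a free complex $P$, and for a complex $X$ such that $\bigoplus_i\Ho_i(X)$ has finite length, put
$$
\|P\|_t=\sum_i(\rank P_i)\,t^i,\qquad |X|_t=\sum_i\ell(\Ho_i(X))\,t^i .
$$
\end{dfn}

One has $\|P\otimes P'\|_t=\|P\|_t\|P'\|_t$ for free complexes that are bounded below. For a complex $X$ of graded $A$-modules with homology of finite length, $|X|_t=|R\otimes_AX|_t$.

\begin{rem}\label{sub}
\begin{enumerate}[(1)]
\item
An exact sequence $0\to X'\to X\to X''\to0$ of complexes with homology of finite length gives $|X|_t\le|X'|_t+|X''|_t$.
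\item
Let $P$ be a finite free complex and $X$ any complex. Filtering $P$ by the subcomplexes $P_{\le i}$, we see that $\Ho_j(P\otimes X)$ has a finite filtration by subquotients of the modules $P_i\otimes\Ho_{j-i}(X)$. In the graded case this filtration is homogeneous. If $X$ has homology of finite length, it follows that
$$
\ell(\Ho_j(P\otimes X))\le\sum_i(\rank P_i)\,\ell(\Ho_{j-i}(X)),\qquad|P\otimes X|_t\le\|P\|_t\,|X|_t .
$$
\end{enumerate}
\end{rem}

The next lemma finds a tail of a resolution whose first terms carry only a small part of its weight.

\begin{lem}\label{tail}
Let $F$ be the minimal free resolution of an $R$-module of infinite projective dimension and curvature $\kappa$. For $0<t<1/\kappa$ and integers $a_0\ge0$ and $u\ge1$, one has
$$
\inf_{a\ge a_0}\frac{\|F_{[a,a+u-1]}\|_t}{\|F_{\ge a}\|_t}\le u\,(1-\kappa t).
$$
\end{lem}

\begin{proof}
Put $T_a=\|F_{\ge a}\|_t$, a positive real number. The quotient in question is $1-T_{a+u}/T_a$. Suppose that its infimum is larger than $1-(\kappa t)^u$. Then there is a number $\theta$ with $0<\theta<\kappa t$ and $T_{a+u}\le\theta^uT_a$ for all $a\ge a_0$. Hence $(\rank F_a)t^a\le T_a=O(\theta^a)$, which gives the contradiction $\kappa\le\theta/t<\kappa$. It remains to note that $1-(\kappa t)^u\le u(1-\kappa t)$.
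\end{proof}

We also need a substitute for the canonical module when $R$ is not Cohen--Macaulay.

\begin{lem}\label{dual}
Let $D$ be a dualizing complex of $R$. There is an $R$-module $C$ with the following properties.
\begin{enumerate}[\rm(1)]
\item
For some integer $c$, one has $\beta^R_i(C)=\mu^{i+c}(R)$ for all $i\ge0$. In particular, $C$ has finite projective dimension if and only if $R$ is Gorenstein.
\item
If $M$ is an $R$-module with $\Ext^i_R(M,R)=0$ for $i\gg0$, then $\Tor^R_i(M,C)=0$ for $i\gg0$.
\item
If $\Ext^i_R(D,R)=0$ for $i\gg0$, then $\Ext^i_R(C,R)=0$ for $i\gg0$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $G$ be the minimal free resolution of $D$. Choose $s$ with $\Ho_i(D)=0$ for $i>s$, and set $C=\Coker(G_{s+1}\to G_s)$. Up to a shift, $G_{\ge s}$ is the minimal free resolution of $C$. This gives (3).

For every $R$-module $M$ there is an isomorphism
$$
\RHom_R(M,R)\simeq\RHom_R(M\lten_RD,D).
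$$
Taking $M=k$ yields (1). By biduality with respect to $D$, which holds for all complexes with finitely generated homology modules \cite[Chapter V, \S2]{Ha}, we have $M\lten_RD\simeq\RHom_R(\RHom_R(M,R),D)$. Under the hypothesis of (2) this complex has bounded homology, because $D$ has finite injective dimension. Since $\Ho_{i+s}(M\otimes G)\cong\Tor^R_i(M,C)$ for $i>0$, assertion (2) follows.
\end{proof}

\section{Homology of minimal free complexes}

In this section we prove Theorem \ref{art} and its version in arbitrary dimension.

Let $X$ be a bounded complex of graded $A$-modules whose homology is non-zero and of finite length. We attach to it the Laurent polynomial $\chi_X$ and the function $w_X$ given by
$$
\chi_X(z)=\sum_{i,j}(-1)^i\dim_k\Ho_i(X)_j\,z^j,\qquad
w_X(t)=\max\{t^{j-i}\mid\Ho_i(X)_j\ne0\}.
$$
Note that $\chi_X(z)=\sum_i(-1)^iH_{X_i}(z)$, and that $w_X$ is continuous and positive for $t>0$. We begin with two lemmas. The first handles linear complexes.

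\begin{lem}\label{lin}
For every finite linear complex $Y$ and every $t>0$ one has
$$
w_X(t)\,|Y\otimes X|_t\ge|\chi_X(-t)|\,\|Y\|_t .
$$
\end{lem}

\begin{proof}
Put $d_{ij}=\dim_k\Ho_i(Y\otimes X)_j$. Computing the Euler characteristic in each internal degree gives
$$
\sum_{i,j}(-1)^id_{ij}z^j=\Big(\sum_i(-1)^i(\rank Y_i)z^i\Big)\chi_X(z).
$$
At $z=-t$ the right-hand side is $\|Y\|_t\,\chi_X(-t)$. If $d_{ij}\ne0$, then Remark \ref{sub}(2) shows that $\Ho_{i-a}(X)_{j-a}\ne0$ for some $a$, and so $t^j\le w_X(t)\,t^i$. Therefore
$$
\|Y\|_t\,|\chi_X(-t)|\le\sum_{i,j}d_{ij}t^j\le w_X(t)\,|Y\otimes X|_t.\qedhere
$$
\end{proof}

The second lemma is the only step of the argument that uses the Koszul property.

\begin{lem}\label{emb}
Let $P$ be a finite minimal free complex over $R$. There exist a finite linear complex $L$, a finite free complex $P'$ over $R$, and an exact sequence of complexes
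$$
0\to P\to R\otimes_AL\to P'\to0 .
$$
\end{lem}

\begin{proof}
Let $F$ be the minimal graded free resolution of $k$ over $A$. Denoting suspension by $\Sigma$, put
$$
\widetilde L=\bigoplus_i\big(\Sigma^iF(-i)\big)^{\oplus\rank P_i}.
$$
This complex is linear, because $A$ is Koszul. As $P$ is minimal, the complex $P\otimes k$ has zero differential. Thus the augmentations of the summands form a surjective quasi-isomorphism $\varepsilon\colon R\otimes_A\widetilde L\to P\otimes k$. Since $P$ is a bounded complex of free modules, the canonical map $P\to P\otimes k$ is equal to $\varepsilon\varphi$ for some chain map $\varphi\colon P\to R\otimes_A\widetilde L$.

Choose $b$ with $P_i=0$ for $i>b$, and set $L=\widetilde L_{\le b}$. This is a finite linear complex, and the image of $\varphi$ lies in $R\otimes_AL$. The map $\varphi\otimes k$ is injective, having $\varepsilon\otimes k$ as a left inverse. Hence each $\varphi_i$ is a split monomorphism of free modules, and $P'=\Coker(P\to R\otimes_AL)$ is a finite free complex.
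\end{proof}

\begin{thm}\label{ineq}
For every finite minimal free complex $P$ over $R$ and every $t>0$ one has
$$
w_X(t)\,|P\otimes X|_t\ge|\chi_X(-t)|\,\|P\|_t .
$$
\end{thm}

\begin{proof}
We may assume that $P\ne0$. Fix $t$, and define
$$
\gamma=\inf\left\{\frac{|Y\otimes X|_t}{\|Y\|_t}\ \middle|\ Y\text{ is a non-zero finite linear complex}\right\}.
$$
By Lemma \ref{lin} we have $\gamma\ge|\chi_X(-t)|/w_X(t)$. Hence it suffices to prove that $|P\otimes X|_t\ge\gamma\|P\|_t$.

Take $L$ and $P'$ as in Lemma \ref{emb}, and let $Y$ be any non-zero finite linear complex. The sequence in that lemma splits in each degree. So $\|L\|_t=\|P\|_t+\|P'\|_t$, and the sequence remains exact after tensoring with $Y\otimes X$. Since $L\otimes Y$ is linear, the definition of $\gamma$ and Remark \ref{sub} give
\begin{align*}
\gamma\,\|L\|_t\|Y\|_t&\le|L\otimes Y\otimes X|_t\\
&\le|Y\otimes(P\otimes X)|_t+|P'\otimes(Y\otimes X)|_t\\
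&\le\|Y\|_t\,|P\otimes X|_t+\|P'\|_t\,|Y\otimes X|_t .
\end{align*}
Divide by $\|Y\|_t$ and take the infimum over $Y$. We obtain
$$
\gamma\,\|L\|_t\le|P\otimes X|_t+\gamma\,\|P'\|_t ,
$$
that is, $\gamma\|P\|_t\le|P\otimes X|_t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{art}]
Apply Theorem \ref{ineq} to $X=A$. Then $\chi_X=h$ and $w_X(t)=\max\{1,t^s\}$.
\end{proof}

We shall use Theorem \ref{ineq} in the following form. It says that, away from the zeros of the Hilbert series, a minimal complex which is exact in the middle has a fixed proportion of its weight near the two ends.

\begin{prop}\label{win}
Let $N\ne0$ be a graded $A$-module. There is a continuous function $C_N\colon(0,\infty)\to(0,\infty)$ with the following property. If $P$ is a finite minimal free complex over $R$, and $p,q$ are integers such that $\Ho_i(P\otimes N)=0$ for $p<i<q$, then for all $t>0$
$$
|H_N(-t)|\,\|P\|_t\le C_N(t)\,\big(\|P_{\le p+n}\|_t+\|P_{\ge q-n}\|_t\big).
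$$
\end{prop}

\begin{proof}
Let $K$ be the Koszul complex on a basis of $A_1$, and put $X=K\otimes_AN$. The homology of $X$ is non-zero, has finite length, and lies in homological degrees $0,\dots,n$. Moreover $\chi_X(z)=(1-z)^nH_N(z)$.

Applying Remark \ref{sub}(2) to $K\otimes(P\otimes N)$, we see that $\Ho_j(P\otimes X)=0$ for $p+n<j<q$. For the remaining $j$ we use the bound
$$
\ell(\Ho_j(P\otimes X))\le\sum_{i=j-n}^{j}(\rank P_i)\,\ell(\Ho_{j-i}(X)).
$$
If $j\le p+n$, it involves only indices $i\le p+n$. If $j\ge q$, it involves only indices $i\ge q-n$. Consequently
$$
|P\otimes X|_t\le|X|_t\,\big(\|P_{\le p+n}\|_t+\|P_{\ge q-n}\|_t\big).
$$
By Theorem \ref{ineq}, the function $C_N(t)=w_X(t)\,|X|_t\,(1+t)^{-n}$ has the required property.
\end{proof}

\section{Curvature and vanishing of (co)homology}

In this section we prove Theorems \ref{main} and \ref{curv}. We start with a result which allows any graded module as the second argument of $\Tor$ and $\Ext$.

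\begin{thm}\label{test}
Let $M$ be an $R$-module of infinite projective dimension and curvature $\kappa$, and let $N\ne0$ be a graded $A$-module.
\begin{enumerate}[\rm(1)]
\item
If $\Tor^R_i(M,N)=0$ for $i\gg0$, then $H_N(-1/\kappa)=0$.
\item
If $\Ext^i_R(M,N)=0$ for $i\gg0$, then $H_N(-\kappa)=0$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $F$ be the minimal free resolution of $M$. Choose $a_0\ge0$ such that the assumed vanishing holds for $i>a_0$. Let $a_0\le a<b$ and $0<t<1/\kappa$.

(1) The complex $P=F_{[a,b]}$ satisfies $\Ho_i(P\otimes N)=0$ for $a<i<b$. Proposition \ref{win} yields
$$
|H_N(-t)|\,\|F_{[a,b]}\|_t\le C_N(t)\,\big(\|F_{[a,a+n]}\|_t+\|F_{\ge b-n}\|_t\big).
$$
As $b\to\infty$ the last term tends to zero, since $\|F\|_t$ is finite. Hence
$$
|H_N(-t)|\le C_N(t)\,\frac{\|F_{[a,a+n]}\|_t}{\|F_{\ge a}\|_t}\qquad\text{for all }a\ge a_0 .
$$
By Lemma \ref{tail} we get $|H_N(-t)|\le(n+1)\,C_N(t)\,(1-\kappa t)$. Now let $t$ tend to $1/\kappa$.

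(2) The complex $P=\Hom_R(F_{[a,b]},R)$ is minimal and lies in degrees $-b,\dots,-a$. It satisfies $\Ho_i(P\otimes N)=0$ for $-b<i<-a$. Also $\|P\|_{1/t}=\|F_{[a,b]}\|_t$, and likewise for its truncations. Proposition \ref{win}, used with the parameter $1/t$, yields
$$
|H_N(-1/t)|\,\|F_{[a,b]}\|_t\le C_N(1/t)\,\big(\|F_{\ge b-n}\|_t+\|F_{[a,a+n]}\|_t\big).
$$
As in (1), it follows that $|H_N(-1/t)|\le(n+1)\,C_N(1/t)\,(1-\kappa t)$, and we let $t$ tend to $1/\kappa$.
\end{proof}

For several modules we need to control the homology of a product of tails.

\begin{lem}\label{prod}
Let $F^1,\dots,F^r$ be free complexes concentrated in non-negative degrees. Let $s\ge0$ be an integer such that $\bigotimes_{j\in J}F^j$ has no homology above degree $s$, for every $J\subseteq\{1,\dots,r\}$. Then for all integers $a_1,\dots,a_r\ge0$, the complex $F^1_{\ge a_1}\otimes\dots\otimes F^r_{\ge a_r}$ has no homology above degree $s+a_1+\dots+a_r$.
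\end{lem}

\begin{proof}
For disjoint subsets $I,J$ of $\{1,\dots,r\}$, put
$$
W(I,J)=\bigotimes_{j\in I}F^j_{\ge a_j}\otimes\bigotimes_{j\in J}F^j,\qquad a_I=\sum_{j\in I}a_j .
$$
We show by induction on the size of $I$ that $W(I,J)$ has no homology above degree $s+a_I$. For $I=\emptyset$ this is the hypothesis. Otherwise choose $l\in I$ and set $I'=I\setminus\{l\}$. There is an exact sequence
$$
0\to F^l_{\le a_l-1}\otimes W(I',J)\to W(I',J\cup\{l\})\to W(I,J)\to0 .
$$
By induction and Remark \ref{sub}(2), the first term has no homology above degree $s+a_I-1$, and the second has none above degree $s+a_{I'}$. The long exact sequence in homology completes the step.
\end{proof}

\begin{proof}[Proof of Theorem \ref{curv}]
(1) Theorem \ref{test}(1) with $N=A$ gives $h(-1/\kappa)=0$. Since $h(0)=1$, the number $-\kappa$ is a root of the monic integral polynomial $z^{\deg h}h(1/z)$. So $\kappa$ is an algebraic integer.

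Let $F$ be the minimal free resolution of $M$, and let $0<t<1/\kappa$. Apply Proposition \ref{win} to $P=F_{\le b}$ with $N=A$, $p=0$ and $q=b$, and let $b\to\infty$. We get
$$
|H_A(-t)|\,P^R_M(t)\le C_A(t)\,\|F_{\le n}\|_t .
$$
Hence there is a constant $c$ with $P^R_M(t)\le c\,(1-\kappa t)^{-m}$ for all $t<1/\kappa$ close to $1/\kappa$. For $i\gg0$ take $t=(1-1/i)/\kappa$. Then
$$
\beta^R_i(M)\le t^{-i}P^R_M(t)\le4c\,i^m\kappa^i .
$$

(2) The hypothesis passes to subfamilies, and linear factors with distinct roots are coprime. We may therefore assume that $\kappa_1=\dots=\kappa_r=\kappa$. We have to prove that $-1/\kappa$ is a root of $h$ of multiplicity at least $r$.

Let $F^j$ be the minimal free resolution of $M_j$, and choose $s$ as in Lemma \ref{prod}. Let $a_1,\dots,a_r\ge0$ be integers, and put
$$
a=a_1+\dots+a_r,\qquad Q=F^1_{\ge a_1}\otimes\dots\otimes F^r_{\ge a_r}.
$$
This is a minimal free complex without homology above degree $a+s$. For $0<t<1/\kappa$ we have
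$$
\|Q\|_t=\prod_j\|F^j_{\ge a_j}\|_t<\infty,\qquad
\|Q_{\le a+s+n}\|_t\le\prod_j\|F^j_{[a_j,a_j+s+n]}\|_t .
$$
Apply Proposition \ref{win} to $P=Q_{\le b}$ with $N=A$, $p=a+s$ and $q=b$, and let $b\to\infty$. This gives
$$
|H_A(-t)|\le C_A(t)\prod_{j=1}^r\frac{\|F^j_{[a_j,a_j+s+n]}\|_t}{\|F^j_{\ge a_j}\|_t}.
$$
The integers $a_j$ can be chosen independently of each other, and $s$ does not depend on them. Thus Lemma \ref{tail} shows that
$$
|H_A(-t)|\le C_A(t)\,(s+n+1)^r\,(1-\kappa t)^r\qquad\text{for }0<t<1/\kappa .
$$
As $C_A$ is continuous at $1/\kappa$, the function $H_A(-t)$ vanishes there to order at least $r$.
\end{proof}

We can now prove the main theorem.

\begin{proof}[Proof of Theorem \ref{main}]
(1) Theorem \ref{curv}(1) gives $h(-1/\kappa)=0$, and Theorem \ref{test}(2) with $N=A$ gives $h(-\kappa)=0$. Since $h(0)=1$, the reciprocal of every root of $h$ is an algebraic integer. Hence both $\kappa$ and $1/\kappa$ are algebraic integers. The assertion on poles follows from $P^R_k(t)=(1+t)^d/h(-t)$.

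(2) Let $C$ be the module of Lemma \ref{dual}. It has infinite projective dimension and curvature $\lambda$, and $\Tor^R_i(M,C)=0$ for $i\gg0$. By Theorem \ref{curv}(2), the product $(1+\kappa z)(1+\lambda z)$ divides $h(z)$. This settles the case $\kappa=1$. If $\kappa>1$, then the root $-\kappa$ found in (1) is less than $-1$, while $-1/\kappa$ and $-1/\lambda$ lie in $[-1,0)$. So it provides the third factor.
\end{proof}

We do not use the recent theorem \cite{Bass} that $\lambda>1$ for every non-Gorenstein local ring. In low degrees, Theorem \ref{main} takes the following explicit form.

\begin{cor}\label{low}
Suppose that $R$ is neither Gorenstein nor G-regular. Then $\deg h\ge2$, and the following hold.
\begin{enumerate}[\rm(1)]
\item
If $\deg h=2$, then $h(z)=(1+z)(1+rz)$, where $r=\lambda$ is an integer. Every non-free totally reflexive module has curvature one.
\item
If $\deg h=3$, then either every non-free totally reflexive module has curvature one and $h(-1)=0$, or $h(z)=(1+ez+z^2)(1+rz)$ with integers $r=\lambda$ and $e\ge3$.
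\end{enumerate}
\end{cor}

\begin{proof}
A polynomial with constant term $1$ that divides $h$ and has the same degree is equal to $h$. In (1), and in the second case of (2), Theorem \ref{main}(2) therefore shows that $\lambda$ is the leading coefficient of $h$. In the second case of (2), the number $e=\kappa+1/\kappa>2$ is the coefficient of $z$ in $h$ minus $\lambda$, hence an integer.
\end{proof}

Recall that the Auslander--Reiten conjecture \cite{AR} for $R$ asserts that a module $M$ with $\Ext^{>0}_R(M,M\oplus R)=0$ is free.

\begin{cor}\label{greg}
Suppose that there is no real number $\kappa\ge1$ with $h(-\kappa)=h(-1/\kappa)=0$. Then every $R$-module $M$ with $\Ext^i_R(M,R)=0$ for $i\gg0$ has finite projective dimension. In particular, $R$ is G-regular and satisfies the Auslander--Reiten conjecture. The hypothesis holds in each of the following cases.
\begin{enumerate}[\rm(a)]
\item
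The polynomial $h$ has no real root $\le-1$.
\item
The polynomial $h$ is irreducible over $\mathbb Q$ and not palindromic.
\item
Some prime number divides all coefficients of $h-1$.
\end{enumerate}
\end{cor}

\begin{proof}
The first assertions follow from Theorem \ref{main}(1), and case (a) is clear. Assume that $h(-\kappa)=h(-1/\kappa)=0$. If $h$ is irreducible, then it is a scalar multiple of $z^{\deg h}h(1/z)$. The scalar is $1$ because $h(1)>0$, so $h$ is palindromic. If a prime $p$ divides $h-1$, then $h(-\kappa)=0$ shows that $1/p\in\mathbb Z[\kappa]$. This is impossible, as $\kappa$ is an algebraic integer.
\end{proof}

In the terminology of \cite{AINS}, the next corollary gives criteria for $R$ to be Tor-persistent and Tor-friendly. The assertion on $D$ is a strong form of the commutative Tachikawa conjecture \cite{ABSe}, since vanishing is required only in large degrees.

\begin{cor}\label{pers}
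\begin{enumerate}[\rm(1)]
\item
Suppose that $h$ has no multiple root in $[-1,0)$. Then every $R$-module $M$ with $\Tor^R_i(M,M)=0$ for $i\gg0$ has finite projective dimension. If $D$ is a dualizing complex and $\Ext^i_R(D,R)=0$ for $i\gg0$, then $R$ is Gorenstein.
\item
Suppose that $h$ has at most one root in $[-1,0)$, counted with multiplicity. If $M,N$ are $R$-modules with $\Tor^R_i(M,N)=0$ for $i\gg0$, then $M$ or $N$ has finite projective dimension.
\end{enumerate}
\end{cor}

\begin{proof}
The statements on $\Tor$ are the case $r=2$ of Theorem \ref{curv}(2). Assume that $\Ext^i_R(D,R)=0$ for $i\gg0$. Parts (3) and (2) of Lemma \ref{dual} give $\Tor^R_i(C,C)=0$ for $i\gg0$. Hence $C$ has finite projective dimension, and $R$ is Gorenstein.
\end{proof}

\begin{rem}
Theorems \ref{main}(1) and \ref{curv}(1) also restrict the curvatures of modules over any local ring $Q$ that has a local homomorphism $Q\to R$ of finite flat dimension. An example is a ring $Q$ whose quotient by a regular sequence is $R$.

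Indeed, let $F$ be the minimal free resolution of a $Q$-module $M$. Then $F\otimes_QR$ is a minimal complex with bounded homology. So one of its tails resolves an $R$-module $M'$ which has the Betti numbers of a high syzygy of $M$. If $\Hom_Q(F,Q)$ has bounded homology, then so does $\Hom_Q(F,Q)\otimes_QR$, as one sees from a finite flat resolution of $R$. In that case $\Ext^i_R(M',R)=0$ for $i\gg0$. Now apply the two theorems to $M'$.
\end{rem}

\section{Veronese subrings and examples}

We first prove Theorem \ref{ver}. For $i\ge0$, let $E_i(z)$ be the rational function $\sum_{j\ge1}j^iz^j$. Thus $E_0=z/(1-z)$ and $E_{i+1}=zE_i'$. The following properties are classical.

\begin{lem}\label{euler}
\begin{enumerate}[\rm(1)]
\item
One has $E_0(1/z)=-1-E_0(z)$, and $E_i(1/z)=(-1)^{i+1}E_i(z)$ for $i\ge1$.
\item
For every $i\ge0$, the quotient $E_i(z)/z$ tends to $1$ as $z\to0$.
\item
For $i\ge1$, the functions $E_i$ and $E_{i+1}$ have no common negative zero.
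\end{enumerate}
\end{lem}

\begin{proof}
The first identity in (1) is immediate, and the others follow by applying $z\frac{d}{dz}$. Assertion (2) is clear from the power series.

For $i\ge1$, the function $E_i$ vanishes at infinity by (1), so $(1-z)^{i+1}E_i$ is a polynomial of degree at most $i$. We claim that $E_i$ has $i$ distinct zeros in $(-\infty,0]$, which are then necessarily simple. This holds for $i=1$. If it holds for $i$, then Rolle's theorem, applied between consecutive zeros and between $-\infty$ and the smallest zero, gives $i$ negative zeros of $E_i'$. Together with $0$, these are $i+1$ zeros of $E_{i+1}$. The claim follows, and (3) is a consequence because $E_{i+1}=zE_i'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ver}]
For $v\gg0$ the algebra $S^{(v)}$ is Koszul \cite{Ba,ERT}, and its Hilbert series is
$$
H_v(z)=1+\sum_{i=0}^ec_iv^iE_i(z).
$$
The functions $E_i$ are continuous on $[-1,0]$, and $c_e>0$.

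(1) By Corollary \ref{pers}(1), it suffices to show that $H_v$ has no multiple zero in $[-1,0)$ for $v\gg0$. Suppose that there is such a zero $z_v$ for infinitely many $v$. Passing to a subsequence, we may assume that $z_v$ converges to some $\zeta\in[-1,0]$. We have
$$
H_v(z_v)=0,\qquad z_vH_v'(z_v)=\sum_{i=0}^ec_iv^iE_{i+1}(z_v)=0 .
$$
Dividing by $v^e$ and passing to the limit gives $E_e(\zeta)=E_{e+1}(\zeta)=0$. Hence $\zeta=0$ by Lemma \ref{euler}(3). Now divide the second equation by $v^ez_v$. By Lemma \ref{euler}(2) its left-hand side tends to $c_e\ne0$, a contradiction.

(2) By Corollary \ref{greg}, it suffices to show that for $v\gg0$ there is no $z\in[-1,0)$ with $H_v(z)=H_v(1/z)=0$. Suppose that there is such a number $z_v$ for infinitely many $v$. Again we may assume that $z_v\to\zeta\in[-1,0]$. Taking the sum and the difference of the two equations, and using Lemma \ref{euler}(1), we obtain
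\begin{equation}\label{split}
\sum_{i\text{ even}}c_iv^iE_i(z_v)=-\frac{c_0}{2},\qquad
\sum_{i\text{ odd}}c_iv^iE_i(z_v)=\frac{c_0}{2}-1 .
\end{equation}

First let $e=1$, so that $c_0\ne0$. The first equation says that $E_0(z_v)=-1/2$, that is, $z_v=-1$. The second then reads $-c_1v/4=c_0/2-1$, which is false for $v\gg0$.

Now let $e\ge2$. One of the sums in \eqref{split} has top term $c_ev^eE_e(z_v)$, and the other has top term $c_{e-1}v^{e-1}E_{e-1}(z_v)$. Let $\alpha$ and $\alpha'$ be their respective values, which do not depend on $v$. Dividing by $v^e$ and $v^{e-1}$ respectively, we find that $E_e(\zeta)=E_{e-1}(\zeta)=0$. Hence $\zeta=0$ by Lemma \ref{euler}(3). Lemma \ref{euler}(2) now gives
$$
\alpha=c_ev^ez_v\,(1+o(1)),\qquad\alpha'=c_{e-1}v^{e-1}z_v\,(1+o(1)).
$$
Since $z_v\ne0$ and $c_{e-1}\ne0$, we have $\alpha'\ne0$, and the constant $\alpha/\alpha'$ is asymptotic to $vc_e/c_{e-1}$. This is absurd.
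\end{proof}

Some hypothesis is needed in Theorem \ref{ver}(2). The Veronese subrings of the coordinate ring of a smooth plane cubic are all singular and Gorenstein, so none of them is G-regular.

The next two examples apply Corollary \ref{greg} to familiar rings.

\begin{ex}
Let $1\le a<b$, and let $A$ be defined by the $2\times2$ minors of a generic $(a+1)\times(b+1)$ matrix. This is a Koszul algebra with
$$
h(z)=\sum_{i=0}^a\binom ai\binom biz^i .
$$
If $b$ has a prime factor $p>a$, then $p$ divides $\binom bi$ for $1\le i\le a$. Hence $R$ is G-regular by Corollary \ref{greg}(c). For fixed $a$, the ring $R$ is also G-regular for all $b\gg0$. Indeed, $h(z/b)$ converges to the polynomial $\sum_i\binom aiz^i/i!$ of degree $a$. So all roots of $h$ tend to zero, and Corollary \ref{greg}(a) applies.
\end{ex}

\begin{ex}
Tensor products of Koszul algebras are Koszul, and $h$-polynomials are multiplicative. Hence conditions (a) and (c) of Corollary \ref{greg}, the latter for a fixed prime, are preserved by tensor products.

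For $r\ge2$, put $B_r=k[y_1,\dots,y_r]/(y_1,\dots,y_r)^2$. The algebra $B_{r_1}\otimes_k\dots\otimes_kB_{r_m}$ has $h(z)=\prod_j(1+r_jz)$, so it is G-regular. By Theorem \ref{curv}(1), every non-free module over it has one of the curvatures $r_1,\dots,r_m$. Each value $r_j$ is attained, by the quotient of the algebra by the variables of the $j$th factor.
\end{ex}

Our last three examples show that Theorem \ref{main} is sharp, has no converse, and needs the Koszul hypothesis.

\begin{ex}\label{sharp}
Let $e\ge3$ and $r\ge2$. The algebra
$$
Q=k[x_1,\dots,x_e]/(x_ix_j,\ x_i^2-x_j^2\mid i\ne j)
$$
is Gorenstein and Koszul, with Hilbert series $1+ez+z^2$. Put $A=Q\otimes_kB_r$ and $M=A\otimes_Qk$. As $Q\to A$ is flat, $M$ is totally reflexive. Its curvature is the number $\kappa>1$ with $\kappa+1/\kappa=e$. The Bass numbers of $A$ are those of $B_r$, so $\lambda=r$. Hence
$$
h(z)=(1+\kappa z)(1+\kappa^{-1}z)(1+\lambda z).
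$$
Taking $Q=k[x]/(x^2)$ instead gives $\kappa=1$ and $h(z)=(1+z)(1+\lambda z)$.
\end{ex}

\begin{ex}\label{conv}
Let $A$ be the quotient of $k[x_1,x_2,y_1,y_2,w]$ by the ideal
$$
(x_1,x_2)^2+(y_1,y_2)^2+w\,(x_1,x_2,y_1,y_2,w).
$$
It is defined by quadratic monomials and hence is Koszul, with $h(z)=(1+z)(1+4z)$.

Let $F$ be the minimal free resolution of a non-free module $M$, and let $Z\subseteq\m F_1$ be the second syzygy of $M$. Since $w\m=0$, the submodule $wF_1$ lies in the socle of $Z$. It is not contained in $\m Z$, because $w\notin\m^2$. Therefore $k$ is a direct summand of $Z$. As $A$ is not Gorenstein, $M$ is not totally reflexive. Moreover $\curv_AM=\curv_Ak=4$. Thus $A$ is G-regular, and the root $-1$ of $h$ does not come from any module.
\end{ex}

\begin{ex}\label{nonk}
Let $r\ge2$. The algebra $A=k[x]/(x^3)\otimes_kB_r$ is neither Koszul nor Gorenstein. The module $A/(x)$ is totally reflexive, and all of its Betti numbers are equal to one. However, $h(z)=(1+z+z^2)(1+rz)$ does not vanish at $-1$. Hence Theorems \ref{main}, \ref{curv} and \ref{art} do not extend to arbitrary standard graded algebras.
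\end{ex}

\end{document}
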